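\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{Convergence of smoothed particle hydrodynamics\\ with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

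\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that smoothed particle hydrodynamics (SPH) converges to smooth solutions of the barotropic Navier--Stokes equations in a smooth bounded domain with no-slip walls, in any dimension $n\ge2$. Away from the wall the scheme is the classical one. On the wall, the normal derivative of the velocity is an auxiliary unknown, as in the nonlocal Dirichlet model of Wang and Shi. No sign condition is imposed on the pressure law or on the Fourier transform of the kernel, so the usual spline and Wendland kernels are covered. The particles may be disordered, and the number of neighbors need only grow like an arbitrarily small power of $1/\delta$, where $\delta$ is the smoothing length. With particle spacing $h$, the error is $O(\delta^{3/2}+h/\delta)$ in $L^2$. The order in $\delta$ is almost two in $L^1$ and almost one in the maximum norm, and the wall shear converges as well. The main tool is an energy estimate with singular weights for the nonlocal Dirichlet operator, uniform in $\delta$. The error estimates extend to explicit time stepping.
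\end{abstract}

\section{Introduction}

Nonlocal models replace derivatives by integrals over a horizon $\delta$ \cite{Du}. One of their main applications is smoothed particle hydrodynamics \cite{GM,Lucy}, in which a fluid is represented by $N$ moving particles that interact within the distance $\delta$. The viscous force of SPH \cite{MFZ} is a nonlocal diffusion operator, and the no-slip condition on a solid wall is a Dirichlet condition for it. Convergence and boundary conditions are two of the grand challenges listed by the SPH community \cite{Vac}.

Walls are difficult because the kernel of a nearby particle is cut off. The usual remedies extrapolate the velocity into the solid \cite{MFZ,Mac} or add boundary integrals \cite{Kul,Fer}, and common no-slip treatments have been observed not to converge in numerical tests \cite{NR}. This has motivated much work on linear nonlocal Dirichlet problems. Lee and Du \cite{LD} obtained second order accuracy in one dimension. Starting from the point integral method \cite{LSS,SS}, Wang and Shi \cite{WS} made the normal derivative an auxiliary unknown and obtained a symmetric, coercive model which converges in $H^1$ in any dimension. Second order models are given in \cite{ZS,MS}, and nonlocal Stokes systems are studied in \cite{DT,DS}. These results concern linear, stationary problems. They do not tell whether an SPH computation converges, since there the quadrature points are moved by the computed velocity.

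For SPH itself, the known results do not include no-slip walls. The limit $N\to\infty$ at fixed $\delta$ is treated in \cite{DGP,EZLD}. The joint limit was established by Oelschl\"ager \cite{Oel} and by Franz and Wendland \cite{FW1,FW2} for the Euler equations in the whole space, with a quadratic pressure law and specially constructed kernels; see \cite{CO} for a viscous variant. Recently Gwiazda, Skrzeczkowski and Wo\'znicki \cite{GSW} treated the Euler equations with pressure $\rho^\gamma$, $\gamma\ge2$, on the torus. A different particle method, based on optimal transport, converges for inviscid flow in bounded domains \cite{GMN}. The proofs of these joint limits rest on the positivity of a modulated energy. For classical SPH such positivity cannot be expected if the pressure is negative, or if the Fourier transform of the kernel changes sign, as it does for the cubic spline in two and three dimensions. These are the tensile and pairing instabilities \cite{SHA,DA}.

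In this paper, we show that the boundary treatment of \cite{WS} leads to a convergent SPH method. We consider the barotropic Navier--Stokes equations
\begin{equation}\label{eq:ns}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0, && x\in\Omega,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla P(\rho)+\cL u&=\rho f, && x\in\Omega,\\
u&=0, && x\in\partial\Omega,
\end{aligned}\right.
\end{equation}
where typically $\cL u=-\eta\Delta u-\eta'\nabla\dv u$. Following \cite{WS}, we approximate $\cL$ with its Dirichlet condition by
\begin{equation}\label{eq:ws}
\begin{aligned}
\cL_\delta u(x)&=\frac1{\delta^2}\int_\Omega R_\delta(x-x')\big(u(x)-u(x')\big)\dd x'-2\int_{\partial\Omega}\bar R_\delta(z,x)\,\cS_\delta u(z)\dd S_z,\\
\cS_\delta u(z)&=-\frac1\delta\,\beta(z)^{-1}\int_\Omega\bar R_\delta(z,x)\,u(x)\dd x,\qquad z\in\partial\Omega .
\end{aligned}
\end{equation}
The kernels $R_\delta$, $\bar R_\delta$ and the weight $\beta$ are defined in Section~\ref{sec:prelim}. The quantity $\cS_\delta u$ stands for $\partial u/\partial\n$.

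For the density and the pressure we use the classical SPH formulas with a smoothing kernel $W_\delta$. Near the wall they are renormalized, in the manner of \cite{Kul,Fer}, by
\[
\gamma(x)=\int_\Omega W_\delta(x-x')\dd x'.
\]
Particles with masses $m_i$, positions $x_i$ and velocities $v_i=\dot x_i$ then obey
\begin{equation}\label{eq:sph}
\left\{\begin{aligned}
\rho_i&=\frac1{\gamma(x_i)}\sum_jm_jW_\delta(x_i-x_j),\qquad
s(z)=-\frac1\delta\,\beta(z)^{-1}\sum_j\frac{m_j}{\rho_j}\bar R_\delta(z,x_j)\,v_j,\\
\dot v_i&=-\frac1{\gamma(x_i)}\Big[\sum_jm_j\Big(\frac{P(\rho_i)}{\rho_i^2}+\frac{P(\rho_j)}{\rho_j^2}\Big)\nabla W_\delta(x_i-x_j)-\frac{2P(\rho_i)}{\rho_i}\nabla\gamma(x_i)\Big]\\
&\quad-\frac1{\rho_i}\Big[\frac1{\delta^2}\sum_j\frac{m_j}{\rho_j}R_\delta(x_i-x_j)(v_i-v_j)-2\int_{\partial\Omega}\bar R_\delta(z,x_i)\,s(z)\dd S_z\Big]+f(t,x_i).
\end{aligned}\right.
\end{equation}

\begin{remark}
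At distance more than $\delta$ from the wall, $\gamma=1$ and the wall terms vanish. With the scalar kernel of Remark~\ref{rem:kernels}, \eqref{eq:sph} is then the standard scheme with summation density, symmetric pressure force and the viscosity of Morris, Fox and Zhu \cite{MFZ}. It uses no ghost particles, repulsive wall force, particle shifting or remeshing.
\end{remark}

Our main contribution is a proof that \eqref{eq:sph} converges to any smooth solution of \eqref{eq:ns}, on the whole time interval on which that solution is given, and uniformly over the particles. To our knowledge this is the first convergence theorem for SPH with no-slip walls, and the first in the joint limit that covers spline kernels and arbitrary pressure laws. The proof uses the coercivity of \eqref{eq:ws} in place of an energy with a sign. The difficulty is that the viscous operator stays coercive only while neighboring particles keep their relative positions up to a small fraction of $\delta$. An $H^1$ estimate loses a factor $\delta^{-n/2}$ when it is used to check this, which is too much when $n\ge3$, however many particles are used. We reduce the loss to an arbitrarily small power of $\delta$ by a weighted estimate for \eqref{eq:ws}.

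Section~\ref{sec:prelim} contains the assumptions and some basic estimates. The main results, Theorem~\ref{thm:stab} and Theorem~\ref{thm:conv}, are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:stab} and~\ref{sec:conv}. Section~\ref{sec:time} treats explicit time stepping, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We begin with the standing assumptions. We write $d(x)=\dist(x,\partial\Omega)$, and $\n$ is the outer unit normal.

\begin{assumption}[Assumptions on the domain and the flow]\label{as:flow}
$\Omega\subset\R^n$, $n\ge2$, is a bounded domain with smooth boundary. The function $P$ is smooth on $(0,\infty)$. The force $f$ is continuous on $[0,T]\times\R^n$ and uniformly Lipschitz in $x$. The pair $(\rho,u)$ is a smooth solution of \eqref{eq:ns} on $[0,T]\times\overline\Omega$ with $\rho>0$ and initial value $(\rho_0,u_0)$.
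\end{assumption}

\begin{assumption}[Assumptions on the kernel functions]\label{as:kernel}\hspace{1pt}
\begin{itemize}
\item[(a)] Smoothing kernel: $W\in C^{1,1}(\R^n)$ is radial and nonnegative, and $\int W=1$.
\item[(b)] Viscous kernel: $R$ is an even Lipschitz function on $\R^n$ with values in the symmetric positive semidefinite matrices, and $R(0)$ is positive definite.
\item[(c)] Compact support: $W(a)=0$ and $R(a)=0$ for $|a|\ge1$.
\item[(d)] Normalization: $\cL=-\frac12\sum_{k,l}\big(\int R(a)a_ka_l\dd a\big)\partial_k\partial_l$.
\end{itemize}
\end{assumption}

We set $W_\delta=\delta^{-n}W(\cdot/\delta)$ and $R_\delta=\delta^{-n}R(\cdot/\delta)$. For a unit vector $\n$ let
\[
\bar R(\n,a)=\frac12\int_{|a\cdot\n|}^\infty R\big(a-(a\cdot\n)\n+\lambda\n\big)\,\lambda\dd\lambda .
\]
This matrix is Lipschitz in $(\n,a)$, positive semidefinite, zero for $|a|\ge1$, and uniformly positive definite for small $|a|$. For $z\in\partial\Omega$ we put
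\[
\bar R_\delta(z,x)=\delta^{-n}\bar R\Big(\n(z),\frac{z-x}\delta\Big),\qquad
\beta(z)=\int_{a\cdot\n(z)>0}\bar R(\n(z),a)\;a\cdot\n(z)\dd a .
\]
Then $\beta(z)$ is symmetric and uniformly positive definite.

\begin{remark}\label{rem:kernels}
Let $W$ be the cubic or quintic spline, or a Wendland kernel of class $C^2$ or higher, and write $W'$ for its radial derivative. The choice $R(a)=-2\eta|a|^{-1}W'(|a|)\,I$ is the viscosity of \cite{MFZ}. It gives $\cL=-\eta\Delta$ and $\bar R=\eta WI$. In this case \eqref{eq:ws} is the operator of \cite{WS}, with its boundary weight evaluated on the tangent plane. More generally, in the spirit of \cite{ER}, take
\[
R(a)=-2|a|^{-1}W'(|a|)\,(\eta_1I+\eta_2\,a\otimes a),\qquad\eta_1>0,\quad\eta_2\ge0.
\]
Integration by parts gives $\eta=\eta_1+\kappa\eta_2$ and $\eta'=2\kappa\eta_2$, where $\kappa=\frac1n\int|a|^2W$. This covers $0\le\eta'<2\eta$, and in particular the Stokes value $\eta'=(1-2/n)\eta$.
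\end{remark}

\begin{assumption}[Assumptions on the initial particles]\label{as:init}
There are points $y_i\in\overline\Omega$ and a partition of $\Omega$ into Borel sets $E_i\subset\overline{B(y_i,h)}$ of positive measure, $1\le i\le N$, such that
\[
m_i=\int_{E_i}\rho_0\dd y,\qquad x_i(0)=y_i,\qquad v_i(0)=u_0(y_i).
\]
\end{assumption}

Throughout, $\delta$ is small. The constants $C,c>0$ may depend on the data in Assumptions~\ref{as:flow} and~\ref{as:kernel} and on fixed exponents, but not on $\delta$, $h$, $N$ or the partition.

We work in Lagrangian coordinates. Extend $u$ by zero and let $\Phi_t$ be its flow. It is a smooth diffeomorphism of $\overline\Omega$, and it is the identity on $\R^n\setminus\Omega$. Both $\Phi_t$ and $\Phi_t^{-1}$ are $\Lambda$-Lipschitz on $\R^n$ for some $\Lambda\ge1$. Put
\[
\bar\varrho=\rho(t,\Phi_t),\qquad\bar v=u(t,\Phi_t),\qquad \mathrm{d}m=\rho_0\dd y .
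\]
By the continuity equation, $\Phi_t$ maps $\mathrm dm/\bar\varrho$ to Lebesgue measure. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega,m)$. The Lagrangian forms of $\cL_\delta$ and $\cL$ are
\[
\cA_t\varphi=\bar\varrho^{-1}\big(\cL_\delta(\varphi\circ\Phi_t^{-1})\big)\circ\Phi_t,\qquad
\cA^0_t\varphi=\bar\varrho^{-1}\big(\cL(\varphi\circ\Phi_t^{-1})\big)\circ\Phi_t .
\]

A \emph{weight} is a positive function $\omega$ on $\R^n$ such that $\omega(y)\le C\omega(y')$ whenever $|y-y'|\le\delta$. For a function $\varphi$ on $\Omega$, \emph{extended by zero to $\R^n\setminus\Omega$}, we define
\begin{gather*}
[\varphi]_\omega^2=\delta^{-n-2}\iint_{y,y'\in\R^n,\ |y-y'|\le\delta}\omega(y)^2|\varphi(y)-\varphi(y')|^2\dd y\dd y',\\
[\varphi]_\infty=\delta^{-1}\sup_{|y-y'|\le\delta}|\varphi(y)-\varphi(y')|,\\
\|\varphi\|_{1,\omega}^2=\|\omega\varphi\|^2+[\varphi]_\omega^2,\qquad
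\|F\|_{-1,\omega}=\sup_{\varphi\ne0}\frac{(F,\varphi)}{\|\varphi\|_{1,1/\omega}} .
\end{gather*}
We write $[\varphi]$ when $\omega=1$. The extension by zero makes $\|\cdot\|_{1,\omega}$ a nonlocal version of a weighted $H^1_0$ norm.

\begin{proposition}\label{prop:basic}
Let $\omega$ be a weight and fix $A\ge1$. Then for $\varphi\in L^2(\Omega)$:
\begin{itemize}
\item[(a)] $\|\omega(\varphi(\cdot+a)-\varphi)\|_{L^2(\R^n)}\le C\delta[\varphi]_\omega$ for $|a|\le A\delta$. Replacing the range $|y-y'|\le\delta$ by $|y-y'|\le A\delta$ gives an equivalent seminorm, and so does composing both $\varphi$ and $\omega$ with $\Phi_t^{-1}$.
\item[(b)] $\|\omega\varphi\,1_{\{d\le A\delta\}}\|\le C\delta[\varphi]_\omega$.
\item[(c)] $\|\varphi\|_{1,\omega}\le C\delta^{-1}\|\omega\varphi\|\le C\delta^{-2}\|\varphi\|_{-1,\omega}$. If $\varphi\in H^1_0(\Omega)$, then $[\varphi]_\omega\le C\|\omega\nabla\varphi\|$.
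\end{itemize}
\end{proposition}
\begin{proof} See Appendix~\ref{app:basic}. \end{proof}

\section{Main Results}\label{sec:main}

The first theorem concerns the linear nonlocal Dirichlet problem.

\begin{theorem}[Stability]\label{thm:stab}
Let $\omega$ be one of the weights
\[
(|y-y_0|+\delta)^\alpha\quad\text{with }y_0\in\overline\Omega,\ |\alpha|<\frac n2,\qquad\text{or}\qquad(d(y)+\delta)^\alpha\quad\text{with }|\alpha|<\frac12 .
\]
There are $\delta_0,C>0$, independent of $y_0$, such that for $\delta\le\delta_0$ and $t_1\le T$, every solution $w\in H^1(0,t_1;L^2(\Omega))$ of $\partial_tw+\cA_tw=F$ satisfies
\begin{equation}\label{eq:stab}
\sup_{t\le t_1}\|\omega w\|^2+\int_0^{t_1}\|w\|_{1,\omega}^2\dd t\le C\Big(\|\omega w(0)\|^2+\int_0^{t_1}\|F\|_{-1,\omega}^2\dd t\Big).
\end{equation}
\end{theorem}

The second theorem is our main result. The error of the $i$-th particle is
\[
e_i(t)=|x_i-\Phi_t(y_i)|+|v_i-u(t,\Phi_t(y_i))|+|\rho_i-\rho(t,\Phi_t(y_i))| .
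\]

\begin{theorem}[Convergence]\label{thm:conv}
Let Assumptions~\ref{as:flow}, \ref{as:kernel} and \ref{as:init} hold, and let $0<\theta<\frac12$. There are $\delta_0,c_0,C>0$ such that, if $\delta\le\delta_0$ and $h\le c_0\delta^{1+\theta}$, then \eqref{eq:sph} has a unique solution on $[0,T]$, and for all $t\le T$,
\begin{align}
\sum_im_ie_i&\le C\Big(\delta^{2-\theta}+\frac h\delta\Big),\label{eq:l1}\\
\Big(\sum_im_ie_i^2\Big)^{1/2}&\le C\Big(\delta^{3/2}+\frac h\delta\Big),\label{eq:l2}\\
\max_ie_i&\le C\cE,\qquad\text{where }\ \cE=\delta^{-\theta}\Big(\delta+\frac h\delta\Big).\label{eq:linf}
\end{align}
Moreover $\dist(x_i(t),\Omega)\le C\delta\cE$ for all $i$ and $t$, and the auxiliary variable satisfies
\begin{equation}\label{eq:shear}
\sup_{z\in\partial\Omega}\Big\|s(\cdot,z)-\frac{\partial u}{\partial\n}(\cdot,z)\Big\|_{L^2(0,T)}\le C\cE .
\end{equation}
\end{theorem}

\begin{remark}
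For quasi-uniform particles the number of neighbors is of order $(\delta/h)^n$. It is well known that this number must tend to infinity in general \cite{ZHL}. By Theorem~\ref{thm:conv}, growth like any positive power of $1/\delta$ suffices. This includes the range $h\gg\delta^2$, where the pointwise bound $O(h/\delta^2)$ for the quadrature error in the force diverges. Independent samples from the normalized density $\rho_0$, with equal masses, are also covered: by \cite{GTS} they satisfy Assumption~\ref{as:init} with high probability, with $h=O(N^{-1/n})$ up to a logarithm.
\end{remark}

\begin{remark}
The orders $2$, $\frac32$ and $1$ in $\delta$ cannot be exceeded. Suppose that $\partial\rho_0/\partial\n\ne0$ on a part of the wall and that $h=o(\delta^2)$. Taylor expansion of $\gamma^{-1}\int_\Omega W_\delta\rho_0$ shows that, already at $t=0$, the density error is at least $c\delta$ on a layer of width $c\delta$ along that part.
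\end{remark}

Theorem~\ref{thm:stab} is proved by a weighted energy inequality and a duality argument against the local problem. This adapts the weighted norm technique for finite elements \cite{Nit,RS}. Theorem~\ref{thm:conv} is proved by comparing trajectories, as for vortex methods \cite{BM}. In Lagrangian coordinates the pressure force depends only on the displacement, which is the time integral of the velocity. It is therefore a lower order term for the parabolic estimate \eqref{eq:stab}, whatever its sign. The same observation underlies the Lagrangian theory of \eqref{eq:ns}, see \cite{Dan}.

\section{Stability (Theorem~\ref{thm:stab})}\label{sec:stab}

\subsection{Coercivity and consistency}

By \eqref{eq:ws}, $\cL_\delta$ is symmetric on $L^2(\Omega)$. It is the sum of a multiplication by a matrix of size $O(\delta^{-2})$ and an integral operator whose kernel has size $O(\delta^{-n-2})$ and range $2\delta$. Hence $\cA_t$ is symmetric on $L^2(\Omega,m)$ and has the same structure, with range $2\Lambda\delta$. The following is the form of the coercivity estimate of \cite{WS} that we need.

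\begin{proposition}[Coercivity]\label{prop:coer}
For all $\varphi\in L^2(\Omega)$, $(\cA_t\varphi,\varphi)\ge c[\varphi]^2$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:coer}. \end{proof}

The wall term in \eqref{eq:ws} cancels the leading error of the truncated kernel.

\begin{lemma}\label{lem:patch}
Let $\bb\in\R^n$. Then $|\cL_\delta(\bb d)|\le C|\bb|$ on $\Omega\cap\{d\le2\delta\}$, and $|\cS_\delta(\bb d)+\bb|\le C\delta|\bb|$ on $\partial\Omega$.
\end{lemma}
\begin{proof}
First replace $\Omega$ by the half-space $\{\ell>0\}$ and $d$ by $\ell$, where $\ell(x)=(z_0-x)\cdot\n$. The definition of $\beta$ gives $\cS_\delta(\bb\ell)=-\bb$. Since $R$ is even, the first term of $\cL_\delta(\bb\ell)$ at any $x\in\R^n$ is
\[
-\frac1\delta\int_{a\cdot\n>-\ell(x)/\delta}R(a)\bb\;a\cdot\n\dd a=-\frac1\delta\int_{a\cdot\n>|\ell(x)|/\delta}R(a)\bb\;a\cdot\n\dd a=-2\int_{\{\ell=0\}}\bar R_\delta(z,x)\bb\dd S_z .
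\]
It cancels the second term exactly.

In general, let $z_0$ be the wall point nearest to the point under consideration, and let $\n=\n(z_0)$. In $B(z_0,5\delta)$ the following hold. We have $d=\ell+O(\delta^2)$ on $\Omega$. The sets $\Omega$ and $\{\ell>0\}$ differ by a set of measure $O(\delta^{n+1})$. The wall is a graph of height $O(\delta^2)$ over $\{\ell=0\}$, and its normal is $\n+O(\delta)$. The kernels and $\beta$ are Lipschitz. So each term differs from its half-space value by $O(\delta)$ times its size, which is $O(|\bb|)$ for $\cS_\delta$ and $O(|\bb|/\delta)$ for the two terms of $\cL_\delta$.
\end{proof}

\begin{proposition}[Consistency]\label{prop:cons}
For every weight $\omega$ and every $\zeta\in H^2(\Omega)\cap H^1_0(\Omega)$,
\[
\|(\cA_t-\cA^0_t)\zeta\|_{-1,\omega}\le C\delta\big(\|\omega\nabla\zeta\|+\|\omega\nabla^2\zeta\|\big).
\]
\end{proposition}
\begin{proof}
Let $Z=\|\omega\nabla\zeta\|+\|\omega\nabla^2\zeta\|$. By a change of variables and Proposition~\ref{prop:basic}(a), it suffices to prove
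\[
\Big|\int_\Omega\varphi\cdot(\cL_\delta-\cL)\zeta\dd x\Big|\le C\delta Z\,[\varphi]_{1/\omega}.
\]
Split $\varphi=\varphi_{\rm bd}+\varphi_{\rm in}$ with $\varphi_{\rm bd}=\varphi1_{\{d<\delta\}}$. By Proposition~\ref{prop:basic}(b),(c),
\[
\|\varphi_{\rm bd}/\omega\|\le C\delta[\varphi]_{1/\omega},\qquad[\varphi_{\rm in}]_{1/\omega}\le C[\varphi]_{1/\omega}.
\]
The wall term vanishes where $d\ge\delta$. Taylor's formula and Assumption~\ref{as:kernel}(d) therefore give
\[
\int_\Omega\varphi_{\rm in}\cdot(\cL_\delta-\cL)\zeta\dd x=\int_0^1(1-\lambda)\int_{|a|<1}\int_\Omega\big(\varphi_{\rm in}(x)-\varphi_{\rm in}(x-\lambda\delta a)\big)\cdot R(a)\,(a\cdot\nabla)^2\zeta(x)\dd x\dd a\dd\lambda ,
\]
which has the required bound by Proposition~\ref{prop:basic}(a).

For $\varphi_{\rm bd}$ it is enough to show that $\|\omega1_{\{d<\delta\}}\cL_\delta\zeta\|\le CZ$. Let $z_0\in\partial\Omega$. Take a box $Q\supset\Omega\cap B(z_0,4\delta)$ of size $C\delta$ in boundary normal coordinates, and let $\bb$ be the mean of $\partial\zeta/\partial d$ over $Q$. The function $\zeta-\bb d$ vanishes on the wall. Integrating along normals and then using the Poincar\'e inequality in $Q$, we get
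\[
\delta^{-2}\|\zeta-\bb d\|_{L^2(Q)}+\delta^{n/2}|\bb|\le C\big(\|\nabla\zeta\|_{L^2(Q)}+\|\nabla^2\zeta\|_{L^2(Q)}\big).
\]
The operator $\cL_\delta$ has norm $O(\delta^{-2})$ and range $2\delta$. By Lemma~\ref{lem:patch}, the left-hand side therefore controls $\|\cL_\delta\zeta\|_{L^2(\Omega\cap B(z_0,2\delta))}$. Multiply by $\omega(z_0)$, square, and sum over a maximal $\delta$-separated set of points $z_0\in\partial\Omega$.
\end{proof}

\subsection{Weighted estimation}

We introduce a parameter $1\le K\le1/\delta$ and consider the two cases
\begin{equation}\label{eq:sigma}
\sigma=|y-y_0|+K\delta,\quad0<\alpha<\frac n2,\qquad\text{or}\qquad\sigma=d+K\delta,\quad0<\alpha<\frac12 .
\end{equation}
Until $K$ is fixed, all constants are independent of $K$. We need an estimate for the local problem.

\begin{lemma}\label{lem:local}
Let $\zeta$ vanish on $\partial\Omega$ and solve on $(0,t_1)$ either $\partial_t\zeta+\cA^0_t\zeta=g$ with $\zeta(0)=0$, or $-\partial_t\zeta+\cA^0_t\zeta=g$ with $\zeta(t_1)=0$. In both cases of \eqref{eq:sigma},
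\[
\sup_t\|\sigma^{-\alpha}\zeta\|^2+\int_0^{t_1}\Big(\|\sigma^{-\alpha}\nabla\zeta\|^2+K^2\delta^2\|\sigma^{-\alpha}\nabla^2\zeta\|^2\Big)\dd t\le C\int_0^{t_1}\|\sigma^{1-\alpha}g\|^2\dd t .
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:local}. \end{proof}

We can now prove the stability theorem.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For $\alpha=0$, test with $w$ and use Proposition~\ref{prop:coer} and Gronwall's inequality. Next let $\omega=\sigma^\alpha$ as in \eqref{eq:sigma}. Denote the left-hand side of \eqref{eq:stab} by $E^2$ and the bracket on its right by $S^2$, and put
\[
Y^2=\int_0^{t_1}\|\sigma^{\alpha-1}w\|^2\dd t .
\]

\emph{Step 1: energy inequality.} Since $\sigma\ge\delta$ is $1$-Lipschitz, $|\omega(y)-\omega(y')|\le C\delta\sigma(y)^{\alpha-1}$ for $|y-y'|\le2\Lambda\delta$. Let $k$ be the kernel of the integral part of $\cA_t$. By symmetry,
\[
(\cA_tw,\omega^2w)-(\cA_t(\omega w),\omega w)=\frac12\iint\big(\omega(y)-\omega(y')\big)^2\,w(y)\cdot k(y,y')w(y')\dd m(y)\dd m(y').
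\]
This is at most $C\|\sigma^{\alpha-1}w\|^2$ in absolute value. The product rule for differences and the bound $\sigma\le C$ on $\Omega$ give
\[
\|w\|_{1,\omega}\le C[\omega w]+C\|\sigma^{\alpha-1}w\|,\qquad\|\omega^2w\|_{1,1/\omega}\le C\|w\|_{1,\omega}+C\|\sigma^{\alpha-1}w\| .
\]
Test the equation with $\omega^2w$ and apply Proposition~\ref{prop:coer} to $\omega w$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\|\omega w\|^2+c\|w\|_{1,\omega}^2\le C\|F\|_{-1,\omega}^2+C\|\sigma^{\alpha-1}w\|^2,
\]
and hence
\begin{equation}\label{eq:step1}
E\le C(S+Y).
\end{equation}

\emph{Step 2: comparison with the local problem.} Let $\zeta$ solve the backward problem of Lemma~\ref{lem:local} with $g=\sigma^{2\alpha-2}w$, so that $\int\|\sigma^{1-\alpha}g\|^2\dd t=Y^2$. Integration by parts in time and the symmetry of $\cA_t$ give
\[
Y^2=\int_0^{t_1}(w,g)\dd t=(w(0),\zeta(0))+\int_0^{t_1}(F,\zeta)\dd t+\int_0^{t_1}\big(w,(\cA^0_t-\cA_t)\zeta\big)\dd t .
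\]
By Lemma~\ref{lem:local} and Proposition~\ref{prop:basic}(c), the first two terms are at most $CSY$. By Proposition~\ref{prop:cons} with the weight $\sigma^{-\alpha}$, the third is at most $C(\delta+K^{-1})EY$. Since $\delta\le1/K$, we find $Y\le CS+CE/K$. Now fix $K$ so large that \eqref{eq:step1} gives $E\le CS$, and take $\delta_0\le1/K$. For this $K$, the function $\sigma^\alpha$ is comparable to the weight in the theorem. This proves \eqref{eq:stab} for $\alpha>0$. The same proof applies to the backward equation $-\partial_t\varphi+\cA_t\varphi=G$.

\emph{Step 3: negative exponents.} Let $\alpha<0$ and $t_2\le t_1$. For arbitrary $G$ and $\varphi_2$, solve $-\partial_t\varphi+\cA_t\varphi=G$ with $\varphi(t_2)=\varphi_2$. This is a linear ordinary differential equation in $L^2$. The estimate just proved, with the weight $1/\omega$, gives
\begin{align*}
(w(t_2),\varphi_2)+\int_0^{t_2}(w,G)\dd t&=(w(0),\varphi(0))+\int_0^{t_2}(F,\varphi)\dd t\\
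&\le CS\Big(\|\varphi_2/\omega\|^2+\int_0^{t_2}\|G\|^2_{-1,1/\omega}\dd t\Big)^{1/2}.
\end{align*}
The norms $\|\cdot\|_{1,\omega}$ and $\|\cdot\|_{-1,1/\omega}$ are dual to each other, so \eqref{eq:stab} follows.
\end{proof}

\section{Convergence (Theorem~\ref{thm:conv})}\label{sec:conv}

As in \cite{GMN}, we identify the particles with a piecewise constant map: $X(t,y)=x_i(t)$ for $y\in E_i$. Sums over particles become integrals against $m$. The quadrature error is then part of the initial value of $X-\Phi_t$ and needs no separate treatment.

A prime denotes evaluation at $y'$, and $q(r)=P(r)/r^2$. For a map $X$ and a positive function $\varrho$ on $\Omega$, define
\begin{align*}
\varrho[X]&=\frac1{\gamma(X)}\int W_\delta(X-X')\dd m',\\
\cG[X,\varrho]&=\frac1{\gamma(X)}\Big(\int\big(q(\varrho)+q(\varrho')\big)\nabla W_\delta(X-X')\dd m'-2\varrho\,q(\varrho)\nabla\gamma(X)\Big),\\
\cA[X,\varrho]v&=\int\frac{R_\delta(X-X')}{\delta^2\varrho\varrho'}(v-v')\dd m'+\int J[X,\varrho]\,v'\dd m',\\
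J[X,\varrho](y,y')&=\frac2{\delta\varrho\varrho'}\int_{\partial\Omega}\bar R_\delta(z,X)\beta(z)^{-1}\bar R_\delta(z,X')\dd S_z .
\end{align*}
Then $\cA[\Phi_t,\bar\varrho]=\cA_t$, and \eqref{eq:sph} reads
\begin{equation}\label{eq:lag}
\partial_t^2X+\cG[X,\varrho]+\cA[X,\varrho]\partial_tX=f(t,X),\qquad\varrho=\varrho[X].
\end{equation}
From now on we put
\[
A=3\Lambda,\qquad\Sigma=\{y\in\Omega:d(y)\le A\delta\},\qquad\tau=\delta^2+\delta1_\Sigma .
\]
We first estimate the truncation error of the exact flow.

\begin{proposition}[Truncation error]\label{prop:trunc}
Let $r=f(t,\Phi_t)-\partial_t\bar v-\cG[\Phi_t,\bar\varrho]-\cA_t\bar v$. Then
\[
|\varrho[\Phi_t]-\bar\varrho|\le C\tau,\qquad|r|\le C(\delta^2+1_\Sigma),\qquad\Big|\cS_\delta u-\frac{\partial u}{\partial\n}\Big|\le C\delta .
\]
For every weight, $\|r\|_{-1,\omega}\le C\|\omega\tau\|$.
\end{proposition}
\begin{proof}
Let $x=\Phi_t(y)$ and write $q$ for $q(\rho)$. By \eqref{eq:ns}, $r$ is the sum of $\rho^{-1}\nabla P(\rho)-\cG[\Phi_t,\bar\varrho]$ and $\rho^{-1}(\cL-\cL_\delta)u$.

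Suppose that $d(x)\ge\delta$. Since the kernels are even, $W_\delta*\rho=\rho+O(\delta^2)$, $\cL_\delta u=\cL u+O(\delta^2)$, and
\[
\cG[\Phi_t,\bar\varrho]=q\,W_\delta*\nabla\rho+W_\delta*\nabla(\rho q)=\rho^{-1}\nabla P(\rho)+O(\delta^2).
\]
Suppose that $d(x)<\delta$. Then $y\in\Sigma$. The number $\varrho[\Phi_t]$ is an average of $\rho$ over $\Omega\cap B(x,\delta)$, so it equals $\rho(x)+O(\delta)$. We have $\gamma\ge\frac13$ on $\overline\Omega$ for small $\delta$, and
\[
\cG[\Phi_t,\bar\varrho]=\frac1{\gamma(x)}\int_\Omega\big[(q(x)+q(x'))\rho(x')-2q(x)\rho(x)\big]\nabla W_\delta(x-x')\dd x'=O(1),
\]
because the bracket is $O(\delta)$. Within distance $C\delta$ of a wall point $z_0$ we have $u=\bb d+O(\delta^2)$, with $\bb=-\frac{\partial u}{\partial\n}(z_0)$. Lemma~\ref{lem:patch} then gives $\cL_\delta u=O(1)$ and the bound for $\cS_\delta u$. The last assertion follows from Proposition~\ref{prop:basic}(b).
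\end{proof}

Next we show that the scheme depends on $X$ in a Lipschitz way. The estimate gains a factor $\delta$ in the dual norm because the pair forces are antisymmetric.

\begin{proposition}[Perturbation]\label{prop:lip}
There is $\varepsilon_0>0$ with the following property. Let $X=\Phi_t+\xi$ with $[\xi]_\infty\le\varepsilon_0$, and let $\omega$ be a weight. Then $\gamma(X)\ge\frac14$ and $\dist(X,\Omega)\le C\delta[\xi]_\infty$ on $\Omega$, and
\begin{equation}\label{eq:dens}
|\varrho[X]-\bar\varrho|\le C([\xi]_\infty+\delta),\qquad\|\omega(\varrho[X]-\bar\varrho)\|\le C([\xi]_\omega+\|\omega\tau\|).
\end{equation}
Suppose also that $\varepsilon:=[\xi]_\infty+\sup|\varrho-\bar\varrho|\le\varepsilon_0$, and let
\[
F_*=\cG[X,\varrho]-\cG[\Phi_t,\bar\varrho]+(\cA[X,\varrho]-\cA_t)\bar v .
\]
Then, for every $v\in L^2(\Omega)$,
\begin{gather}
|F_*|\le C\varepsilon/\delta,\qquad\|F_*\|_{-1,\omega}\le C\big([\xi]_\omega+\|\omega(\varrho-\bar\varrho)\|\big),\label{eq:lip1}\\
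\|\cA[X,\varrho]v\|_{-1,\omega}\le C[v]_\omega,\qquad\|(\cA[X,\varrho]-\cA_t)v\|_{-1,\omega}\le C\varepsilon[v]_\omega .\label{eq:lip2}
\end{gather}
\end{proposition}
\begin{proof}
\emph{Geometry.} Recall that $\xi=0$ outside $\Omega$, so that $X$ is the identity there. Subdividing a segment gives $|\xi-\xi'|\le[\xi]_\infty(|y-y'|+\delta)$ for all $y,y'\in\R^n$. If $\varepsilon_0\le1/(2\Lambda)$, it follows that
\begin{equation}\label{eq:near}
|X(y)-X(y')|\le\delta\quad\Longrightarrow\quad|y-y'|\le A\delta .
\end{equation}
Taking $y'\notin\Omega$, we see that $\dist(X(y),\R^n\setminus\Omega)>\delta$ for $y\in\Omega\setminus\Sigma$. For such $y$, $\gamma(X)=1$ and all wall terms vanish. On $\Sigma$ we have $|\xi|\le C\delta[\xi]_\infty$. Since $|\nabla\gamma|\le C/\delta$, the first two assertions follow. All of this applies to $\Phi_t$ as well.

\emph{Notation.} For a function $H(y,y')\ge0$ on $\Omega\times\Omega$ and a function $v$ on $\Omega$, put
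\begin{gather*}
\langle H\rangle(y)=\Big(\delta^{-n}\int_{\Omega\cap B(y,2A\delta)}H^2\dd y'\Big)^{1/2},\\
Dv(y,y')=\delta^{-1}\big(|v-v'|+|v|1_\Sigma(y)+|v'|1_\Sigma(y')\big).
\end{gather*}
Only pairs with $|y-y'|\le2A\delta$ occur below. For these $Dv\le C[v]_\infty$. Also $\|\omega\langle Dv\rangle\|\le C[v]_\omega$ by Proposition~\ref{prop:basic}(a),(b).

We say that $F$ is \emph{controlled by} $H$ if $F=\int k(y,y')\dd m'+F_0$, where $k$ is antisymmetric and
\[
|k|\le C\delta^{-n-1}H\,1_{\{|y-y'|\le A\delta\}},\qquad|F_0|\le C\delta^{-1}\langle H\rangle1_\Sigma .
\]
In that case $(F,\varphi)=\frac12\iint k\cdot(\varphi-\varphi')\dd m\dd m'+(F_0,\varphi)$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:basic}(a),(b) give
\begin{equation}\label{eq:control}
|F|\le C\delta^{-1}\langle H\rangle,\qquad\|F\|_{-1,\omega}\le C\|\omega\langle H\rangle\| .
\end{equation}

\emph{Density.} The Lipschitz constants of $W_\delta$ and $\gamma$ are $O(\delta^{-n-1})$ and $O(\delta^{-1})$. By \eqref{eq:near}, $|\varrho[X]-\varrho[\Phi_t]|\le C\langle D\xi\rangle$. With Proposition~\ref{prop:trunc} this proves \eqref{eq:dens}.

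\emph{Pressure.} Let $H=D\xi+|\varrho-\bar\varrho|+|\varrho'-\bar\varrho'|$. Then
\[
H\le C\varepsilon,\qquad\|\omega\langle H\rangle\|\le C\big([\xi]_\omega+\|\omega(\varrho-\bar\varrho)\|\big).
\]
For small $\varepsilon_0$, $\varrho$ stays in a compact subset of $(0,\infty)$, on which $q$ is Lipschitz. Write $\cG=\cG^0+\cG^1$, where
\[
\cG^0=\int\big(q(\varrho)+q(\varrho')\big)\nabla W_\delta(X-X')\dd m',\qquad\cG^1=\Big(\frac1{\gamma(X)}-1\Big)\cG^0-2\varrho\,q(\varrho)\frac{\nabla\gamma(X)}{\gamma(X)} .
\]
The integrand of $\cG^0$ is antisymmetric. Since $W\in C^{1,1}$, it changes by at most $C\delta^{-n-1}H$ when $(X,\varrho)$ is replaced by $(\Phi_t,\bar\varrho)$. The term $\cG^1$ is supported in $\Sigma$. Since $|\cG^0|+|\nabla\gamma|\le C/\delta$ and $|\nabla^2\gamma|\le C/\delta^2$, it changes by at most $C\delta^{-1}\langle H\rangle$. So $\cG[X,\varrho]-\cG[\Phi_t,\bar\varrho]$ is controlled by $H$.

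\emph{Viscosity.} The first integrand of $\cA[X,\varrho]v$ is antisymmetric. By \eqref{eq:near}, $J$ vanishes unless $y,y'\in\Sigma$ and $|y-y'|\le2A\delta$, and the integral defining $J$ extends over a set of area $O(\delta^{n-1})$. Hence both $\delta^{-2}R_\delta(X-X')/(\varrho\varrho')$ and $J$ are $O(\delta^{-n-2})$, and both change by at most $C\delta^{-n-2}H$. Therefore $\cA[X,\varrho]v$ is controlled by $Dv$, and $(\cA[X,\varrho]-\cA_t)v$ is controlled by $H\,Dv$. Finally $D\bar v\le C$, because $\bar v$ is Lipschitz and vanishes on the wall. Now \eqref{eq:control} gives \eqref{eq:lip1} and \eqref{eq:lip2}.
\end{proof}

Combining these two propositions with Theorem~\ref{thm:stab}, we prove the convergence theorem.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $\xi=X-\Phi_t$ and $w=\partial_t\xi$. By Assumption~\ref{as:init}, $|\xi(0)|+|w(0)|\le Ch$. Hence $[\xi(0)]_\infty\le Ch/\delta$ and $\|\xi(0)\|_{1,\omega}\le C\|\omega\|h/\delta$.

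Let $\varepsilon_1>0$ be a small constant, to be chosen. As long as $[\xi]_\infty\le\varepsilon_1$, Proposition~\ref{prop:lip} bounds $\gamma(x_i)$ and $\rho_i$ from below. The right-hand side of \eqref{eq:sph} is then locally Lipschitz, and it is affine in the velocities. So the solution exists and is unique up to the time $t_1$ at which $[\xi]_\infty$ first reaches $\varepsilon_1$, where $t_1=T$ if this does not happen earlier. On $[0,t_1]$, \eqref{eq:lag} gives
\begin{equation}\label{eq:err}
\partial_tw+\cA[X,\varrho]w=F_1,\qquad F_1=r-F_*+f(t,X)-f(t,\Phi_t).
\end{equation}
By Propositions~\ref{prop:trunc} and~\ref{prop:lip}, and since $|\xi|\le C[\xi]_\infty$,
\begin{equation}\label{eq:F1}
\|F_1\|_{-1,\omega}\le C\big(\|\xi\|_{1,\omega}+\|\omega\tau\|\big),\qquad|F_1|\le C\delta^{-1}([\xi]_\infty+\delta).
\end{equation}

\emph{Step 1: weighted error estimate.} We use the weights
\[
\omega_1=(d+\delta)^{\frac12-\theta},\qquad\omega_2=1,\qquad\omega_3=(|y-y_0|+\delta)^{\theta-\frac n2}\quad(y_0\in\overline\Omega).
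\]
Let $\omega$ be one of them, and put
\[
E(t)^2=\sup_{[0,t]}\|\omega w\|^2+\int_0^t\|w\|^2_{1,\omega},\qquad\mu(\omega)=\|\omega(\tau+h/\delta)\| .
\]
Apply Theorem~\ref{thm:stab} with $F=F_1-(\cA[X,\varrho]-\cA_t)w$. By \eqref{eq:dens} and \eqref{eq:lip2}, the second term contributes at most $C(\varepsilon_1+\delta)^2E(t)^2$. We fix $\varepsilon_1$, and take $\delta_0$ small, so that it is absorbed. Since $\|\xi(t)\|_{1,\omega}\le C\mu(\omega)+\sqrt TE(t)$, we get $E(t)^2\le C\mu(\omega)^2+C\int_0^tE^2$. Gronwall's inequality and \eqref{eq:dens} yield
\begin{equation}\label{eq:west}
E(t_1)+\sup_{t\le t_1}\big(\|\xi\|_{1,\omega}+\|\omega(\varrho-\bar\varrho)\|\big)\le C\mu(\omega).
\end{equation}
Since $|\Sigma|\le C\delta$ and $\|\omega_3\|\le C$,
\begin{equation}\label{eq:mu}
\mu(\omega_1)\le C\Big(\delta^{2-\theta}+\frac h\delta\Big),\qquad\mu(\omega_2)\le C\Big(\delta^{3/2}+\frac h\delta\Big),\qquad\mu(\omega_3)\le C\Big(\delta+\frac h\delta\Big).
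\end{equation}

\emph{Step 2: local averages.} Fix $y_0\in\overline\Omega$. Let $w_*(t)$ be the Lebesgue mean of $w$ over $B(y_0,\delta)$ if $d(y_0)>(A+1)\delta$, and let $w_*=0$ otherwise. Put
\[
M(t)=\delta^{-1}\Big(\delta^{-n}\int_{B(y_0,(2A+1)\delta)}|w-w_*|^2\dd y\Big)^{1/2}.
\]
On this ball $\omega_3\ge c\delta^{\theta-n/2}$. Proposition~\ref{prop:basic}(a) in the first case, and (b) in the second, give $M\le C\delta^{-\theta}[w]_{\omega_3}$. Also $|w_*|\le C\delta^{-\theta}\|\omega_3w\|$. By \eqref{eq:west} and \eqref{eq:mu}, uniformly in $y_0$,
\begin{equation}\label{eq:M}
\|M\|_{L^2(0,t_1)}+\sup_{t\le t_1}|w_*|\le C\cE .
\end{equation}

\emph{Step 3: individual particles.} Let $y\in\Omega$ with $|y-y_0|\le\delta$, and put $\psi=w(y)-w_*$. The wall term of $\cA[X,\varrho]w$ vanishes at $y$ unless $y\in\Sigma$, and in that case $w_*=0$. Therefore
\[
\cA[X,\varrho]w(y)=\mathsf D\psi+O(M/\delta),\qquad\mathsf D=\int\frac{R_\delta(X-X')}{\delta^2\varrho\varrho'}\dd m'.
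\]
The matrix $\mathsf D$ is symmetric. Since $R$ is positive definite near $0$ and $\varepsilon_1$ is small, $c\delta^{-2}I\le\mathsf D\le C\delta^{-2}I$. Put $G=M+[\xi]_\infty+\delta$. Averaging \eqref{eq:err} over $B(y_0,\delta)$ and using \eqref{eq:F1} gives $|\dot w_*|\le CG/\delta$ in the first case of Step~2, and this is trivial in the second. Hence
\begin{equation}\label{eq:relax}
|\dot\psi+\mathsf D\psi|\le CG/\delta,\qquad|\psi(t)|\le Che^{-ct/\delta^2}+\frac C\delta\int_0^te^{-c(t-t')/\delta^2}G(t')\dd t'.
\end{equation}
By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:psi}
\int_0^t|\psi|\le C\delta^2h+C\delta\int_0^tG,\qquad|\psi(t)|\le Ch+C\|G\|_{L^2(0,t)} .
\end{equation}
These bounds also hold if $|y-y_0|\le\delta$ and $y\notin\Omega$, since then $w(y)=w_*=0$.

The difference $w(y)-w(y_0)$ is a difference of two such functions $\psi$. Integrating in time and taking the supremum over $y_0$ and $y$, we deduce from \eqref{eq:M} and \eqref{eq:psi} that
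\[
[\xi(t)]_\infty\le C\cE+C\int_0^t[\xi]_\infty\dd t'.
\]
So $[\xi]_\infty\le C\cE\le C(\delta_0^{1-\theta}+c_0)$ on $[0,t_1]$. This is less than $\varepsilon_1$ for small $\delta_0$ and $c_0$. Thus $t_1=T$.

\emph{Step 4: conclusion.} On $E_i$ we have $e_i\le|\xi|+|w|+|\varrho-\bar\varrho|+Ch$. Estimate \eqref{eq:l2} follows from \eqref{eq:west} with $\omega_2$. Estimate \eqref{eq:l1} follows from \eqref{eq:west} with $\omega_1$ and the Cauchy--Schwarz inequality, since $\|1/\omega_1\|\le C$. By \eqref{eq:M} and \eqref{eq:psi}, $|w|\le C\cE$. Together with $[\xi]_\infty\le C\cE$ and Proposition~\ref{prop:lip}, this gives \eqref{eq:linf} and the bound on $\dist(x_i,\Omega)$.

Finally let $z\in\partial\Omega$ and take $y_0=z$. We have
\[
s(z)-\cS_\delta u(z)=-\frac{\beta(z)^{-1}}\delta\int\Big[\frac{\bar R_\delta(z,X)}\varrho\,w+\Big(\frac{\bar R_\delta(z,X)}\varrho-\frac{\bar R_\delta(z,\Phi_t)}{\bar\varrho}\Big)\bar v\Big]\dd m .
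\]
By \eqref{eq:near} the integrand vanishes unless $|y-z|\le A\delta$, and there $|\bar v|\le C\delta$ and $|\xi|\le C\delta\cE$. So $|s(z)-\cS_\delta u(z)|\le C(M+\cE)$. Now \eqref{eq:shear} follows from \eqref{eq:M} and Proposition~\ref{prop:trunc}.
\end{proof}

\section{Time discretization}\label{sec:time}

In this section, we discretize \eqref{eq:sph} in time by the forward Euler method,
\begin{equation}\label{eq:euler}
x_i^{k+1}=x_i^k+\Delta t\,v_i^k,\qquad v_i^{k+1}=v_i^k+\Delta t\,a_i^k,
\end{equation}
where $a_i^k$ is the acceleration in \eqref{eq:sph}, evaluated at $(x^k,v^k)$ and $t^k=k\Delta t$. The usual viscous scaling of the time step is enough.

\begin{theorem}[Convergence (fully discrete)]\label{thm:disc}
In the setting of Theorem~\ref{thm:conv}, there are $\delta_0,c_0,c_1,C>0$ such that, if $\delta\le\delta_0$, $h\le c_0\delta^{1+\theta}$ and $\Delta t\le c_1\delta^2$, then \eqref{eq:euler} is well defined and satisfies \eqref{eq:l1}--\eqref{eq:linf} at all times $t^k\le T$.
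\end{theorem}
\begin{proof}
Let $\xi^j$ and $w^j$ be the errors in position and velocity at time $t^j$, regarded as functions of $y$. Assume by induction that $[\xi^j]_\infty\le\varepsilon_1$ for $j<k$. Taylor expansion of $\Phi_t$ and $\bar v$ in time gives, for $j<k$,
\[
\frac{\xi^{j+1}-\xi^j}{\Delta t}=w^j+g^j,\qquad\frac{w^{j+1}-w^j}{\Delta t}+\cA[X^j,\varrho^j]w^j=F_1^j .
\]
Here $g^j$ vanishes on the wall and has Lipschitz constant $O(\delta^2)$. The term $F_1^j$ differs from the one in \eqref{eq:err} by $O(\delta^2)$ pointwise, so it satisfies \eqref{eq:F1}.

Let $w$ be the piecewise linear interpolant of the $w^j$, define $E(t)$ as before, and put $N_j=\|\xi^j\|_{1,\omega}+\|\omega\tau\|$. On $(t^j,t^{j+1})$, Proposition~\ref{prop:basic}(c) and \eqref{eq:lip2} give
\[
\|w-w^j\|_{1,\omega}\le C\Delta t\,\delta^{-2}\|\partial_tw\|_{-1,\omega}\le Cc_1\big(\|w^j\|_{1,\omega}+N_j\big).
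\]
For small $c_1$ it follows that $\|w^j\|_{1,\omega}\le2\|w\|_{1,\omega}+N_j$. On the same interval,
\[
\partial_tw+\cA_tw=F_1^j-(\cA[X^j,\varrho^j]-\cA_t)w^j+\cA_t(w-w^j),
\]
and \eqref{eq:lip2} applies with $\varepsilon\le C(\varepsilon_1+\delta)$. Hence
\[
\|\partial_tw+\cA_tw\|_{-1,\omega}\le C(\varepsilon_1+\delta+c_1)\|w\|_{1,\omega}+CN_j .
\]
For small $\varepsilon_1$, $\delta_0$ and $c_1$, Theorem~\ref{thm:stab} and the recursion for $\xi^j$ give
\[
E(t^l)^2+N_l^2\le C\mu(\omega)^2+C\Delta t\sum_{j<l}N_j^2,\qquad l\le k .
\]
By the discrete Gronwall inequality, \eqref{eq:west} holds up to time $t^k$, with time integrals replaced by sums over $j<k$. So does \eqref{eq:M}.

For small $c_1$ we have $0\le I-\Delta t\,\mathsf D\le(1-c\Delta t/\delta^2)I$. Thus \eqref{eq:relax} becomes
\[
|\psi^{j+1}|\le(1-c\Delta t/\delta^2)|\psi^j|+C\Delta t\,G^j/\delta ,
\]
which implies \eqref{eq:psi} with sums in place of integrals. As before, $[\xi^l]_\infty\le C\cE+C\Delta t\sum_{j<l}[\xi^j]_\infty$ for $l\le k$. Hence $[\xi^k]_\infty\le C\cE<\varepsilon_1$, and the induction closes. Step~4 of the proof of Theorem~\ref{thm:conv} gives the error estimates.
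\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved that SPH, with the no-slip condition imposed through the nonlocal Dirichlet model of \cite{WS}, converges to smooth viscous flows in smooth bounded domains. The result holds for the usual kernels, for any smooth pressure law, for disordered particles and for explicit time stepping. In particular, at fixed viscosity the tensile and pairing instabilities do not prevent convergence.

The constants depend on the viscosity and on the pressure law, so the theorem gives no estimate that is uniform at high Reynolds number or low Mach number. The wall integrals are assumed to be computed exactly. We do not treat corners, free surfaces, or the borderline case in which $h/\delta$ tends to zero more slowly than every power of $\delta$.

\appendix
\begin{center}{\Large\bf Appendices}\end{center}

\section{Proof in Section~\ref{sec:prelim}}
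\subsection{Proof of Proposition~\ref{prop:basic}}\label{app:basic}
\begin{proof}
(a) Let $|a|\le\delta$. Every $y'\in B(y+a/2,\delta/2)$ is within $\delta$ of both $y$ and $y+a$. Average the inequality
\[
|\varphi(y+a)-\varphi(y)|^2\le2|\varphi(y+a)-\varphi(y')|^2+2|\varphi(y)-\varphi(y')|^2
\]
over these $y'$, multiply by $\omega(y)^2$ and integrate. A vector of length at most $A\delta$ is a sum of boundedly many vectors of length at most $\delta$, so the first claim follows. Integrating it over $|a|\le A\delta$ gives the second. The third follows from the second by a bi-Lipschitz change of variables.

(b) If $d(y)\le A\delta$, the set $B(y,(A+1)\delta)\setminus\Omega$ has measure at least $c\delta^n$, and $\varphi$ vanishes on it. Now apply (a) with $A+1$.

(c) The first inequality is the triangle inequality. The second is dual to the first, taken with the weight $1/\omega$. The last follows from $\varphi(y+a)-\varphi(y)=\int_0^1a\cdot\nabla\varphi(y+\lambda a)\dd\lambda$.
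\end{proof}

\section{Proofs in Section~\ref{sec:stab}}
\subsection{Proof of Proposition~\ref{prop:coer}}\label{app:coer}
\begin{proof}
By Proposition~\ref{prop:basic}(a) it suffices to treat $\cL_\delta$. We have $\int_\Omega\varphi\cdot\cL_\delta\varphi\dd x=B_1+B_2$, where
\begin{align*}
B_1&=\frac1{2\delta^2}\int_\Omega\int_\Omega(\varphi(x)-\varphi(x'))\cdot R_\delta(x-x')(\varphi(x)-\varphi(x'))\dd x\dd x',\\
B_2&=2\delta\int_{\partial\Omega}\cS_\delta\varphi\cdot\beta\,\cS_\delta\varphi\dd S .
\end{align*}
Choose $r_0>0$ with $R\ge cI$ on $B(0,r_0)$, and let
\[
\chi(x)=\delta^{-n}\int_{\Omega\cap B(x,r_0\delta)}|\varphi(x)-\varphi(x')|^2\dd x',\qquad\text{so that}\quad\int_\Omega\chi\le C\delta^2B_1 .
\]
We first enlarge the range by chaining, as in \cite{SS}. Let $x,x'\in\Omega$ with $|x-x'|\le3\delta$. Since the wall is smooth, there are boundedly many balls of radius $c\delta$ in $\Omega\cap B(x,C\delta)$ such that every chain from $x$ to $x'$ with one point in each successive ball has steps shorter than $r_0\delta$. Averaging over these chains gives
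\[
|\varphi(x)-\varphi(x')|^2\le C\Big(\chi(x)+\chi(x')+\delta^{-n}\int_{\Omega\cap B(x,C\delta)}\chi\Big).
\]
Therefore
\begin{equation}\label{eq:chain}
\delta^{-n-2}\iint_{x,x'\in\Omega,\ |x-x'|\le3\delta}|\varphi(x)-\varphi(x')|^2\dd x\dd x'\le CB_1 .
\end{equation}
Next let $x\in\Omega$ with $d(x)<\delta$, and let $z\in\partial\Omega\cap B(x,2\delta)$. We have
\[
\Big(\int_\Omega\bar R_\delta(z,x')\dd x'\Big)\varphi(x)=\int_\Omega\bar R_\delta(z,x')(\varphi(x)-\varphi(x'))\dd x'-\delta\beta(z)\cS_\delta\varphi(z),
\]
and the matrix on the left is at least $cI$. Take squares and average over these $z$, which form a set of area at least $c\delta^{n-1}$. Integrating in $x$ and using \eqref{eq:chain}, we get
\[
\int_{\Omega\cap\{d<\delta\}}|\varphi|^2\dd x\le C\delta^2(B_1+B_2).
\]
This bounds the part of $[\varphi]^2$ in which one point lies outside $\Omega$, and \eqref{eq:chain} bounds the rest.
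\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
\begin{proof}
Reversing time if necessary, we consider the forward problem. The operator $\cA^0_t$ has smooth coefficients, and its principal symbol is a symmetric positive definite matrix. It also satisfies $(\cA_t^0\zeta,\zeta)\ge c\|\nabla\zeta\|^2$ on $H^1_0(\Omega)$. We use two classical facts about the Dirichlet problem for such strongly parabolic systems. The first is the estimate \cite{Sol,LSU}
\begin{equation}\label{eq:maxreg}
\sup_t\|\zeta\|_{H^1}+\|\zeta\|_{L^2(H^2)}+\|\partial_t\zeta\|_{L^2(L^2)}\le C\|g\|_{L^2(L^2)} .
\end{equation}
The second is the bound for the Green matrix \cite{EI} (see \cite[Ch.~IV, \S16]{LSU} for the scalar case),
\begin{equation}\label{eq:green}
|\nabla_y^j\Gamma(t,y;t',y')|\le C(t-t')^{-\frac{n+j}2}\exp\Big(-\frac{c|y-y'|^2}{t-t'}\Big),\qquad j=0,1,2 .
\end{equation}

\emph{The case $\sigma=|y-y_0|+K\delta$.} We argue as for singular integrals with power weights \cite{St}. Put
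\begin{gather*}
G(y)=\|g(\cdot,y)\|_{L^2(0,t_1)},\\
Z_1(y)=\sup_t|\zeta(t,y)|+\|\nabla\zeta(\cdot,y)\|_{L^2(0,t_1)},\qquad Z_2(y)=\|\nabla^2\zeta(\cdot,y)\|_{L^2(0,t_1)} .
\end{gather*}
Use \eqref{eq:green} with the Cauchy--Schwarz inequality in time for $j=0$, and with Young's inequality in time for $j=1,2$. Since $n\ge2$, this gives
\[
Z_1(y)\le C\int_\Omega\frac{G(y')}{|y-y'|^{n-1}}\dd y',\qquad Z_2(y)\le C\int_\Omega\frac{G(y')}{|y-y'|^{n}}\dd y',
\]
the second for $y$ outside the support of $G$.

Let $U_k=\{y\in\Omega:2^k\le\sigma<2^{k+1}\}$, which is contained in $B(y_0,2^{k+1})$. Let $Z_1^l$ and $Z_2^l$ correspond to the source $g1_{U_l}$. We claim that
\[
2^{-\max(k,l)}\|Z_1^l\|_{L^2(U_k)}+\|Z_2^l\|_{L^2(U_k)}\le C\,2^{-n|k-l|/2}\|G\|_{L^2(U_l)} .
\]
If $|k-l|\ge2$, then $\dist(U_k,U_l)\ge2^{\max(k,l)-1}$, and the claim follows from the Cauchy--Schwarz inequality. If $|k-l|\le1$, it follows from Young's inequality for $Z_1^l$ and from \eqref{eq:maxreg} for $Z_2^l$. Inserting the weights, we find
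\[
\|\sigma^{-\alpha}Z_1^l\|_{L^2(U_k)}+\|\sigma^{1-\alpha}Z_2^l\|_{L^2(U_k)}\le C\,2^{-\nu|k-l|}\|\sigma^{1-\alpha}G\|_{L^2(U_l)},
\]
with $\nu=\frac n2-\max(\alpha,|1-\alpha|)>0$. Summing over $l$ and using Young's inequality for sequences gives $\|\sigma^{-\alpha}Z_1\|+\|\sigma^{1-\alpha}Z_2\|\le C\|\sigma^{1-\alpha}G\|$. Since $K\delta\le\sigma$, the lemma follows in this case.

\emph{The case $\sigma=d+K\delta$.} The energy estimate and Hardy's inequality $\|\zeta/d\|\le C\|\nabla\zeta\|$ give
\[
\sup_t\|\zeta\|+\|\zeta\|_{L^2(H^1)}\le C\|d\,g\|_{L^2(L^2)} .
\]
Interpolate this with \eqref{eq:maxreg}, for the map $g\mapsto\zeta$ and for each map $g\mapsto\zeta(t)$. We obtain
\[
\sup_t\|\zeta\|_{H^\alpha}+\|\zeta\|_{L^2(H^{1+\alpha})}\le C\|d^{1-\alpha}g\|_{L^2(L^2)} .
\]
For $0<\alpha<\frac12$, every $\varphi\in H^\alpha(\Omega)$ satisfies $\|d^{-\alpha}\varphi\|\le C\|\varphi\|_{H^\alpha}$, see \cite[Ch.~1, \S11]{LM}. Since $d\le\sigma$, this bounds the terms with $\zeta$ and $\nabla\zeta$. Finally, by \eqref{eq:maxreg} and $K\delta\le\sigma$,
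\[
K\delta\|\sigma^{-\alpha}\nabla^2\zeta\|_{L^2(L^2)}\le C(K\delta)^{1-\alpha}\|g\|_{L^2(L^2)}\le C\|\sigma^{1-\alpha}g\|_{L^2(L^2)} .\qedhere
\]
\end{proof}

\end{document}
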